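\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[letterpaper,margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsthm,natbib}
\usepackage[hidelinks]{hyperref}

\newcommand{\E}{\operatorname{E}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\Corr}{\operatorname{Corr}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\z}{\mathbf{z}}
\newcommand{\davg}{d_{\mathrm{avg}}}
\newcommand{\EATE}{\textsc{eate}}
\newcommand{\ADSE}{\textsc{adse}}
\newcommand{\av}[1]{\langle #1\rangle}

\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{applemma}{Lemma}
\renewcommand{\theapplemma}{A\arabic{applemma}}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\newtheorem{definition}{Definition}

\title{\textbf{Average treatment effects in observational studies with unknown interference}}
\author{Claude}
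\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We determine how accurately an average treatment effect can be estimated when neither the interference between units nor the assignment mechanism is known. Standard estimators tolerate limited interference of unknown form in randomized experiments, and the same has been conjectured for observational studies. We derive the minimax rate, up to a logarithmic factor, as a function of the amount of interference, the dependence between treatments, and the smoothness of the propensity score and the outcome regressions. The conjecture holds for consistency, but it fails in general for rates of convergence. With $p$ covariates and bounded interference, root-$n$ estimation is possible if and only if the two smoothness exponents sum to at least $p$. This is twice the smoothness needed without interference. The cause is that sparse interference can generate the same data as confounding. When the threshold is met and treatments are independent, least squares within $\sqrt n$ strata attains the experimental rate without using any information about the interference.
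\end{abstract}

\section{Introduction}

Most causal questions in the social and medical sciences are studied without randomization, and most of them concern people who affect one another. The investigator then lacks two pieces of information. She does not know the probability with which each unit was treated, and she does not know whose treatments matter for whose outcomes. Each problem has a well-developed theory that presumes the other one to be absent.

\citet{SAH} showed that an experimenter can largely disregard the second problem. If the average unit shares a source of influence with at most $d$ units, the usual estimators converge under Bernoulli randomization to an \emph{expected average treatment effect} (\EATE) at the rate $\sqrt{d/n}$, whatever form the interference takes. They closed by conjecturing that their results carry over to observational studies. They also listed the obstacles: a suitable stochastic framework was missing, a unit's treatment probability may depend on the characteristics of others, and the treatments may be dependent in unknown ways.

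We make the conjecture precise and settle it in the standard nonparametric setting, where there are $p$ covariates, the propensity score has H\"older smoothness $\alpha$, and the outcome regressions have smoothness $\beta$. Write $\gamma=\alpha+\beta$. The paper has three contributions.

The first is the minimax rate for \EATE\ when treatments are independent given the covariates. Up to a logarithmic factor in the second term, the rate is
\[
\sqrt{\frac dn}\;+\;\min\Bigg\{\bigg(\frac{\sqrt d}{n}\bigg)^{\frac{\gamma}{\gamma+p}},\; n^{-\frac{\gamma}{2\gamma+p}}\Bigg\}.
\]
The first term is the error in an experiment. The second arises only because the interference and the assignment mechanism are unknown at the same time. Consistent estimation is thus possible exactly when $d=o(n)$, as in an experiment. Root-$n$ estimation, however, requires $\gamma\ge p$, even if no outcome depends on more than two treatments besides the unit's own. The threshold for independent data is $\gamma=p/2$. Methods such as higher-order influence functions and double cross-fitting achieve root-$n$ rates between the two thresholds, and our lower bound shows that no modification of them can do so under unknown interference.

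The second contribution is the minimax rate when the treatments are themselves dependent in an unknown way, for example because take-up spreads between peers. A single formula covers the whole range from independent treatments to treatments that are as dependent as the outcomes.

The third contribution is to describe what an investigator can do. The optimal rates are attained by least squares within strata of the covariates. If treatments are independent and $\gamma\ge p$, about $\sqrt n$ strata work for every amount of interference at once. With slightly more smoothness, the estimator is equivalent to one that is given the true propensity score and outcome regressions. We also show that knowledge of the interference structure can improve the rate by a power of $n$, although such knowledge is not needed for root-$n$ estimation in an experiment.

\section{Related work}

The estimands are those of \citet{Hudgens2008} and \citet{SAH}. Later work on direct effects in experiments has obtained limit distributions under models for large graphs \citep{LiWager,ParkWager}, and has replaced the estimand with one that needs no restriction on the interference \citep{Choi}. \citet{Kandiros} and \citet{Karwa} develop minimax theory for network experiments. The assignment probabilities are known in all of these papers.

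Methods for observational studies typically take the network or the interfering groups as given \citep{Liu2019,Forastiere,Tchetgen2021,Emmenegger}. The same is true of cross-fitting schemes that leave out a unit's neighbors \citep{YuZhaoLiu}. Two papers are closer to ours. \citet{Owusu} show what the usual identification formulas recover under arbitrary interference, and they give a sensitivity analysis for dependence between treatments. \citet{CattaneoHeYu} study inference when treatments follow an Ising model with equal marginal probabilities. Neither asks how well the effect can be estimated when a nonparametric propensity score must be learned from the data. We know of no earlier lower bound for that problem beyond those inherited from experiments and from independent data.

For independent and identically distributed data with a sufficiently regular covariate density, root-$n$ estimation is possible when $\gamma>p/2$ and impossible when $\gamma<p/2$ \citep{Robins2008,Robins2009,Robins2017}. Estimators that approach this threshold take care that an observation is not used to construct its own weight \citep{NeweyRobins,McGrath,McClean}. Our results show that the bias they remove returns, and can no longer be removed, when one does not know which observations carry information about which. Our estimator is a partitioning estimator \citep{Cochran,CattaneoFarrell}, and its analysis adapts the product-of-errors argument for series regression \citep{DonaldNewey,NeweyRobins}. The main novelty is in the lower bound.

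That peer influence and shared background causes are hard to tell apart is an old observation \citep{Manski,Shalizi,Papadogeorgou}. Those discussions concern unobserved confounders. Here all confounders are observed and the effect is identified, and the ambiguity determines the rate of estimation. The lower bound uses local perturbations in the manner of \citet{Robins2009}, together with the urn and weight representations of a beta posterior \citep{Blackwell,Rubin1981}.

\section{Treatment effects in observational studies}

There are $n$ units with covariates $X_1,\dots,X_n\in[0,1]^p$. We condition on the covariates of all units throughout. The treatments are $\Z=(Z_1,\dots,Z_n)\in\{0,1\}^n$. Unit $i$ has a potential outcome function $y_i\colon\{0,1\}^n\to[-1,1]$, and its observed outcome is $Y_i=y_i(\Z)$. We also write $y_i(z_i;\z_{-i})$ to separate the unit's own treatment from the rest. The collection $y=(y_1,\dots,y_n)$ may be fixed or random, so the interference structure may be random as well. A \emph{study} is a joint distribution of $(y,\Z)$. The investigator sees the covariates and one realization of $O_i=(Z_i,Y_i)$ for each unit.

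\begin{definition}
The target of estimation is
\[
\tau=\frac1n\sum_{i=1}^n\big(\E[Y_i\mid Z_i=1]-\E[Y_i\mid Z_i=0]\big).
\]
\end{definition}

This is the quantity that \citet{SAH} call the average distributional shift effect (\ADSE). If the treatments are independent of each other and of $y$, then
\[
\tau=\frac1n\sum_{i=1}^n\E\big[y_i(1;\Z_{-i})-y_i(0;\Z_{-i})\big],
\]
which is \EATE. It is the expected effect of changing one unit's treatment while the others keep theirs.

Fix constants $\eta\in(0,1/2)$, $L\ge1$, $\Lambda\ge1$, and exponents $\alpha,\beta\ge0$ with $\gamma=\alpha+\beta>0$. A function on $[0,1]^p$ is \emph{$s$-smooth} if its partial derivatives up to order $\lceil s\rceil-1$ are bounded by $L$, and those of the highest order are H\"older continuous with exponent $s-\lceil s\rceil+1$ and constant $L$. An exponent of zero means that the unit-level quantities in question are unrestricted.

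\begin{assumption}[Selection on observables]\label{as:study}
\leavevmode
\begin{enumerate}
\item[A.] (Unconfoundedness.) $\Z$ is independent of $y$.
\item[B.] (Propensity score.) $\Pr(Z_i=1)=e(X_i)$ for an $\alpha$-smooth $e$ with $\eta\le e\le1-\eta$.
\item[C.] (Outcome regressions.) $\E[Y_i\mid Z_i=z]=\mu_z(X_i)$ for $\beta$-smooth $\mu_0$ and $\mu_1$.
\end{enumerate}
\end{assumption}

Since we condition on all covariates, the function $e$ may depend on the characteristics of every unit in the sample. What matters is that similar units have similar treatment probabilities. The case $\beta=0$ includes the design-based setting, in which the potential outcomes are fixed and otherwise arbitrary.

\begin{assumption}[Regular covariates]\label{as:cov}
Every axis-parallel cube $Q\subseteq[0,1]^p$ whose volume satisfies $n|Q|\ge\Lambda\log n$ contains between $n|Q|/\Lambda$ and $\Lambda n|Q|$ of the covariate vectors.
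\end{assumption}

The assumption holds for a regular grid. By Chernoff's inequality applied to dyadic cubes, it also holds with probability tending to one, for a suitable $\Lambda$, if the covariates are drawn independently from a density bounded away from zero and infinity. It is maintained throughout. Both our upper and our lower bounds apply to every configuration that satisfies it.

\section{Quantifying interference}

Let $N_i$ consist of $i$ and of every unit whose treatment changes the value of $y_i$ for some assignment of the other treatments. Let $d_{ij}=1$ if $N_i$ and $N_j$ intersect, and $d_{ij}=0$ otherwise. \citet{SAH} measure interference by
\[
\davg=\frac1n\sum_{i=1}^n\sum_{j=1}^nd_{ij}.
\]
In an observational study, dependence can also enter through the treatments and through the randomness of $y$. We use measures that account for all of these sources. For random elements $A$ and $B$, let $\chi(A,B)$ be the supremum of $|\Cov(f(A),f'(B))|$ over functions $f$ and $f'$ with values in $[-1,1]$. This is four times the strong mixing coefficient, and it is at most one.

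\begin{definition}[Overall dependence and treatment dependence]
\[
D=\frac1n\sum_{i=1}^n\sum_{j=1}^n\chi(O_i,O_j),\qquad
D_Z=\frac1n\sum_{i=1}^n\sum_{j=1}^n|\Corr(Z_i,Z_j)|.
\]
\end{definition}

\begin{lemma}\label{lem:D}
Suppose that the treatments are independent of each other and of $y$. Then $D_Z=1$ and
\[
D\le\E[\davg]+\frac1n\sum_{i\ne j}\chi(y_i,y_j).
\]
In particular, $D\le\E[\davg]$ when the functions $y_i$ are fixed or independent.
\end{lemma}

Proofs are collected in Supplement~A. Our upper bounds require only a bound on $D$. The studies in our lower bounds obey the same bound on $\E[\davg]$ and on the number of units that affect any one outcome. The results therefore do not hinge on the choice of measure.

\section{Large sample properties}

In what follows, $c$ and $C$ are positive constants that depend only on $p,\alpha,\beta,\eta,L,\Lambda$ and the polynomial degree $\ell$ below. Their values may change between appearances. The bounds hold for all $n$ above a threshold that depends on the same quantities.

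Divide $[0,1]^p$ into $K^p$ congruent cubes, and call the set of units in a cube a \emph{stratum}. Fix an integer $\ell\ge0$ with $\ell+1\ge\max(\alpha,\beta)$. In a stratum $S$, let $q(x)$ be a basis of the polynomials of degree at most $\ell$, normalized so that $|S|^{-1}\sum_{i\in S}q(X_i)q(X_i)^\top$ is the identity matrix.

\begin{definition}[Stratified regression estimator]
For each stratum $S$ and each $z\in\{0,1\}$, let $\hat\mu_z$ be the least squares fit of $Y_i$ on $q(X_i)$ among the units in $S$ with $Z_i=z$. Set the fit to zero if the matrix $|S|^{-1}\sum_{i\in S:Z_i=z}q(X_i)q(X_i)^\top$ has an eigenvalue below $\eta/2$. The estimator is
\[
\hat\tau_K=\frac1n\sum_{i=1}^n\big(\hat\mu_1(X_i)-\hat\mu_0(X_i)\big).
\]
\end{definition}

For $\ell=0$, this is the stratified difference in means with a safeguard against strata in which one group is very small.

\subsection{Independent treatments}

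We begin with the observational counterpart of the Bernoulli design, where $\tau$ is \EATE. Let $\mathcal M(d)$ be the set of studies that satisfy Assumption~\ref{as:study}, have independent treatments, and have $D\le d$.

\begin{proposition}\label{prop:indep}
For $2\le d\le n$, let
\[
r_n=\min\Big\{(\sqrt d/n)^{\gamma/(\gamma+p)},\;n^{-\gamma/(2\gamma+p)}\Big\}.
\]
\begin{enumerate}
\item With $K=\lceil r_n^{-1/\gamma}\rceil$, every study in $\mathcal M(d)$ satisfies
\[
\E|\hat\tau_K-\tau|\le C\big(\sqrt{d/n}+r_n\big).
\]
\item For every estimator $\hat\tau$, there is a study in $\mathcal M(d)$ for which
\[
\Pr\bigg(|\hat\tau-\tau|\ge c\Big(\sqrt{d/n}+\frac{r_n}{\log n}\Big)\bigg)\ge\frac25.
\]
The study can be chosen so that $\E[\davg]\le d$ and $|N_i|\le d+1$ for all $i$.
\end{enumerate}
\end{proposition}

The estimator in the second part may use the covariates and all constants of the model, including $d$. The logarithm is too small to affect the two thresholds of main interest.

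\begin{corollary}\label{cor:thresholds}
Uniformly consistent estimation of \EATE\ over $\mathcal M(d)$ is possible if and only if $d=o(n)$. For any fixed $d\ge2$, uniformly root-$n$ consistent estimation is possible if and only if $\alpha+\beta\ge p$.
\end{corollary}

Take, for example, four covariates and $\alpha=\beta=3/2$. With independent data, the effect can be estimated at the rate $n^{-1/2}$. If each outcome may depend on the treatments of two unidentified other units, the best rate is $n^{-3/7}$, apart from the logarithm.

When $\alpha=\beta$ and $d$ is fixed, $r_n$ is of order $n^{-2\alpha/(2\alpha+p)}$. This is the product of the optimal rates for estimating $e$ and $\mu_z$, which is the familiar remainder of first-order doubly robust methods \citep{Chernozhukov}. With independent data, that remainder cannot be improved if nothing is known about the functions beyond the accuracy of given estimates \citep{Balakrishnan}, but it can be improved if they are known to be smooth. Unknown interference takes this improvement away.

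The number of strata in Proposition~\ref{prop:indep} depends on $d$, which is rarely known. Above the threshold, the dependence can be avoided.

\begin{corollary}\label{cor:sqrt}
Take $K=\lceil n^{1/(2p)}\rceil$ and $\ell=p-1$, whatever the values of $\alpha$ and $\beta$. For every $1\le d\le n$ and every study in $\mathcal M(d)$,
\[
\E|\hat\tau_K-\tau|\le C\big(\sqrt{d/n}+n^{-\min(\gamma,p)/(2p)}\big).
\]
\end{corollary}

One estimator, with about $\sqrt n$ strata, is thus consistent whenever consistency is possible. When $\gamma\ge p$, it converges at the experimental rate for every $d$. In this range, the conjecture of \citet{SAH} holds in full for the rate of convergence.

\subsection{Why interference resembles confounding}\label{sec:urn}

A simple case conveys the idea of the lower bound. Consider one stratum with $m$ units. Its propensity score $\theta$ is drawn uniformly from $[0,1]$, and the treatments are independent given $\theta$. We give two accounts of the outcomes.

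In the first account, the outcomes are independent Bernoulli variables with mean $\theta$, unaffected by any treatment. There is confounding, and the treatment effect is zero.

In the second account, an urn holds one ball for each unit and two further balls marked ``zero'' and ``one.'' Each unit in turn draws a ball and returns it together with a duplicate. If the ball belongs to unit $j$, the outcome of the drawing unit equals $z_j$. Otherwise it equals the mark on the ball. Each outcome depends on at most one treatment, and a short calculation gives $\E[\davg]<5$. A unit draws its own ball with probability $1/(m+2)$, so this is the value of \EATE.

Given the treatments, both accounts produce the outcomes of the same P\'olya urn, so the data have exactly the same distribution. Repeating the construction over many strata does not help to tell the accounts apart. An investigator who must allow the propensity score to change between strata of size $m$ therefore faces an ambiguity of order $1/m$. Smoothness limits the confounding at the scale $h$ to $h^\gamma$, and a cube of side $h$ holds about $m=nh^p$ units. Equating $h^\gamma$ and $1/m$ gives $n^{-\gamma/(\gamma+p)}$.

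The example ignores the smoothness constraints, and it does not cover growing interference. The proof uses a different construction with a similar exact symmetry.

\subsection{When treatments are dependent}

If treatments are dependent, $\tau$ is \ADSE. It is close to \EATE\ under the design separation condition of \citet{SAH}, but not in general, and the result below concerns $\tau$. Let $\mathcal M(d,d_Z)$ be the set of studies that satisfy Assumption~\ref{as:study} with $D\le d$ and $D_Z\le d_Z$. Since $D_Z\le CD$, little is lost by taking $d_Z\le d$.

\begin{proposition}\label{prop:dep}
Let $2\le d\le n$ and $1\le d_Z\le d$. Both parts of Proposition~\ref{prop:indep} hold with $\mathcal M(d,d_Z)$ in place of $\mathcal M(d)$ and
\begin{equation}\label{eq:rate}
r_n=\min\Bigg\{\bigg(\frac{\sqrt{d\,d_Z}}{n}\bigg)^{\frac{\gamma}{\gamma+p}},\;\bigg(\frac{d_Z}{n}\bigg)^{\frac{\gamma}{2\gamma+p}}\Bigg\}.
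\end{equation}
\end{proposition}

A bounded amount of dependence between treatments leaves the rate unchanged. At the other extreme, $d_Z=d$, we have $r_n=(d/n)^{\gamma/(\gamma+p)}$. The experimental rate is then still attainable when $\gamma\ge p$, although the number of strata must be adjusted to $d$. No model for the joint distribution of the treatments is needed.

\subsection{When the interference structure is known}

The slower rate is caused by ignorance of who affects whom. To see this, we keep the class of studies from the lower bound but reveal the sets $N_i$.

\begin{proposition}\label{prop:known}
Fix $d\ge2$ and $0<\alpha\le1$. There is an estimator based on the data and the sets $N_1,\dots,N_n$ such that
\[
\E|\hat\tau-\tau|\le C_d\Big(n^{-1/2}(\log n)^{3/2}+(n^{-1}\log n)^{\alpha/p}\Big)
\]
for all studies in $\mathcal M(d)$ with $\E[\davg]\le d$ and $\max_i|N_i|\le d+1$. The constant $C_d$ may depend on $d$.
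\end{proposition}

Consider one covariate, $\alpha=1/2$ and $\beta=0$. Apart from logarithms, the error is of order $n^{-1/2}$ when the sets are known and $n^{-1/3}$ when they are not. Had the propensity score been known, the Horvitz--Thompson estimator would have been root-$n$ consistent without the sets. Either piece of information is enough, and the loss occurs when both are missing.

\section{Confidence statements}

Above the threshold, learning the propensity score and the outcome regressions has no first-order cost. Define
\[
\psi_i=\frac{Z_i\{Y_i-\mu_1(X_i)\}}{e(X_i)}-\frac{(1-Z_i)\{Y_i-\mu_0(X_i)\}}{1-e(X_i)}.
\]
The average $\bar\psi$ of these variables is the error of the augmented inverse probability weighted estimator that uses the true functions.

\begin{proposition}\label{prop:oracle}
Suppose that $\alpha,\beta>0$, that $\gamma>p$, and that $d_Z$ is bounded. With $K=\lceil n^{1/(\gamma+p)}\rceil$,
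\[
\E|\hat\tau_K-\tau-\bar\psi|=o\big(\sqrt{d/n}\big)
\]
uniformly over $\mathcal M(d,d_Z)$. For each $\delta\in(0,1)$, the interval $\hat\tau_K\pm(2/\eta)\sqrt{d/(n\delta)}$ has asymptotic coverage at least $1-\delta$.
\end{proposition}

In particular, any limit distribution of $\sqrt{n/d}\,\bar\psi$ is inherited by the normalized error of the estimator. Confidence statements are then no harder than in an experiment, where they already require a bound on the interference. Below the threshold, such a bound is not enough.

\begin{corollary}\label{cor:ci}
In the setting of Proposition~\ref{prop:indep} or~\ref{prop:dep}, any interval that covers $\tau$ with probability at least $0.9$ in every study has, in some study, length at least $c(\sqrt{d/n}+r_n/\log n)$ with probability at least $0.3$.
\end{corollary}

\citet{SAH} restore conservative inference in experiments by multiplying the usual variance estimate by a measure of the interference. For fixed $d$ and $\gamma<p$, no constant multiple of a root-$n$ standard error yields a valid interval in an observational study.

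\section{Concluding remarks}

Without interference, finer adjustment for covariates reduces bias, and the resulting variance can be averaged away. Under unknown interference, fine adjustment has a bias of its own. The weight given to a unit depends on the treatments of similar units, and these may be the very units that affect its outcome. The concern is most acute when the covariates include location or other traits along which people associate. Our results suggest using strata that are large and adjusting within them by regression. They also show that, in the worst case, no other method does substantially better.

Some questions remain open. The upper and lower bounds differ by a factor of $\log n$ when $r_n$ dominates, and we do not know which of them is sharp. In that range, our choice of strata depends on the smoothness and on the amount of interference, and we have not studied adaptation. Finally, we have assumed bounded outcomes and H\"older smoothness. It would be useful to know whether sparsity and other forms of structure lose their value in a similar way.

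\clearpage
\setcounter{section}{0}
\setcounter{equation}{0}
\renewcommand\thesection{A\arabic{section}}
\renewcommand\theequation{A\arabic{equation}}
\begin{center}\LARGE\textbf{Supplement A: Proofs}\end{center}

\section{Overview}

Propositions~\ref{prop:indep} and~\ref{prop:dep} are proved together, the former being the case $d_Z=1$. The upper bounds come from an expansion of the estimator (Lemma~\ref{lem:expansion}). The two terms of the lower bound are established separately (Lemmas~\ref{lem:first} and~\ref{lem:second}).

The second term needs the most work. In each stratum, we draw the propensity score from a beta distribution and form a statistic $T$ that is proportional to the difference between a posterior draw of this score and its true value. The statistic is symmetric about zero given the treatments, so outcomes that respond to $T$ cannot be distinguished from outcomes that respond to $-T$. It is also a sum of terms that each involve few treatments. A unit can therefore respond to $T$ on average by responding to one randomly chosen term, which keeps the interference sparse. The unit sometimes chooses the term containing its own treatment, and this gives the two hypotheses treatment effects of opposite signs.

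Throughout, $h=1/K$, $m=nh^p$ and $e_i=e(X_i)$, and $r_n$ is given by \eqref{eq:rate}. We use Bernstein's inequality in the following form \citep[Section~2.4 and Theorem~2.10]{BLM}. If $\xi_1,\xi_2,\dots$ are independent and centered, with $\sum_k\E|\xi_k|^j\le j!\,v/2$ for all integers $j\ge2$, then
\begin{equation}\label{eq:bernstein}
\Pr\Big(\Big|\sum\nolimits_k\xi_k\Big|>\sqrt{2vt}+t\Big)\le2\exp(-t)\qquad\text{for all }t>0.
\end{equation}
The same bound holds for $G-v$ when $G$ has a gamma distribution with shape $v$ and unit scale.

\section{Miscellaneous lemmas}

\begin{applemma}\label{lem:basis}
There is a constant $C_0$ such that, if $m\ge C_0\log n$, every stratum satisfies $m/\Lambda\le|S|\le\Lambda m$, the basis $q$ exists, and $\|q(X_i)\|\le C$ for all $i\in S$.
\end{applemma}

\begin{proof}
The first claim is Assumption~\ref{as:cov}. Norms on the polynomials of degree at most $\ell$ are equivalent. Hence there is an integer $J_0$, depending on $\ell$ and $p$, with the following property: a polynomial $f$ with $\max|f|=1$ on a cube varies by at most $1/2$ on each of $J_0^p$ congruent subcubes. On one of the subcubes, $|f|\ge1/2$. If $C_0\ge\Lambda J_0^p$, this subcube contains at least $m/(\Lambda J_0^p)$ units. Thus every polynomial of degree at most $\ell$ satisfies
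\[
\max f^2\le4\Lambda^2J_0^p\,\frac1{|S|}\sum_{j\in S}f(X_j)^2,
\]
with the maximum taken over the cube. The empirical inner product is therefore nondegenerate, and $q$ exists. Taking $f(x)=q(X_i)^\top q(x)$ gives $\|q(X_i)\|^4\le C\|q(X_i)\|^2$.
\end{proof}

\begin{applemma}\label{lem:balance}
Let $h_*=r_n^{1/\gamma}$ and $m_*=nh_*^p$. Then
\[
r_n=\frac{\sqrt{d_Z\min(d,m_*)}}{m_*}\qquad\text{and}\qquad m_*\ge\max\big(d_Z,\,n^{\gamma/(\gamma+p)}\big).
\]
If $K=\lceil1/h_*\rceil$, then $h_*/2\le h\le h_*$ and $2^{-p}m_*\le m\le m_*$.
\end{applemma}

\begin{proof}
The increasing function $x\mapsto x^\gamma$ meets the decreasing functions $\sqrt{d\,d_Z}/(nx^p)$ and $\sqrt{d_Z/(nx^p)}$ at $(\sqrt{d\,d_Z}/n)^{1/(\gamma+p)}$ and $(d_Z/n)^{1/(2\gamma+p)}$, respectively. It meets their minimum at the smaller of these points, which is $h_*$. This is the stated identity. If $m_*<d_Z$, the identity would give $r_n>1$, contrary to \eqref{eq:rate}. It follows that $h_*^\gamma\ge1/m_*$, which rearranges to $m_*\ge n^{\gamma/(\gamma+p)}$. The last claim holds because $h_*\le1$.
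\end{proof}

\section{Proof of Lemma~\ref{lem:D}}

The value of $D_Z$ is immediate, and the diagonal terms satisfy $\chi(O_i,O_i)\le1=d_{ii}$. For $i\ne j$ and functions $f,f'$ bounded by one,
\[
\Cov\big(f(O_i),f'(O_j)\big)=\E\big[\Cov\big(f(O_i),f'(O_j)\mid y\big)\big]+\Cov\big(\E[f(O_i)\mid y],\,\E[f'(O_j)\mid y]\big).
\]
Given $y$, the observation $O_i$ is a function of the treatments in $N_i$. The conditional covariance is thus zero when $d_{ij}=0$, and it is at most one in absolute value otherwise. The two conditional means are functions of $y_i$ and of $y_j$, respectively, and are bounded by one. Hence $\chi(O_i,O_j)\le\E[d_{ij}]+\chi(y_i,y_j)$. \qed

\section{An expansion of the estimator}

\begin{applemma}\label{lem:expansion}
Let $1\le d_Z\le d$ and $m\ge C_0\log n$. Every study in $\mathcal M(d,d_Z)$ satisfies $\E[\bar\psi^2]\le4d/(\eta^2n)$ and
\[
\E|\hat\tau_K-\tau-\bar\psi|\le C\bigg(h^\gamma+\frac{\sqrt{d_Z\min(d,m)}}{m}+h^{\min(\alpha,\beta)}\sqrt{\frac dn}\bigg).
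\]
\end{applemma}

\begin{proof}
Each $\psi_i$ is a centered function of $O_i$ bounded by $2/\eta$, so the first claim follows from $D\le d$. For the second, we consider the treated units. The controls are handled by replacing $Z_i$ and $e$ with $1-Z_i$ and $1-e$.

Fix a stratum $S$, write $\av{\cdot}$ for the average over its units, and abbreviate $\mu=\mu_1$ and $\hat\mu=\hat\mu_1$. Let $\xi_i=Z_i-e_i$ and $g_i=Z_i\{Y_i-\mu(X_i)\}$, both of which are centered. Define
\[
\Gamma=\av{e\,qq^\top},\qquad\Delta=\av{\xi\,qq^\top},\qquad\hat\Gamma=\Gamma+\Delta=\av{Z\,qq^\top}.
\]
All eigenvalues of $\Gamma$ are at least $\eta$.

The weighted projection $\Pi f=q^\top\Gamma^{-1}\av{e\,qf}$ reproduces polynomials of degree at most $\ell$. By Lemma~\ref{lem:basis}, it increases the maximum norm over $S$ by at most a constant factor. Let $u=\mu-\Pi\mu$ and $v=\Pi(1/e)=q^\top\Gamma^{-1}\av q$. The function $1/e$ is $\alpha$-smooth with a larger constant, so comparison with Taylor polynomials gives
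\[
|u_i|\le Ch^\beta\qquad\text{and}\qquad|v_i-1/e_i|\le Ch^\alpha.
\]
For a zero exponent, the corresponding bound follows from boundedness alone. Since $\av{e\,qu}=0$ and $v$ is a polynomial,
\begin{equation}\label{eq:product}
|\av u|=|\av{e\,u\,(1/e-v)}|\le Ch^\gamma.
\end{equation}

Let $B=\av{q\,(g+\xi u)}$. Suppose first that the smallest eigenvalue of $\hat\Gamma$ is at least $\eta/2$. We have $Z_iY_i=g_i+Z_iu_i+Z_i(\Pi\mu)_i$ and $\av{q\,Zu}=\av{q\,\xi u}$. Least squares reproduces $\Pi\mu$, so
\[
\av{\hat\mu-\mu}=\av q^\top\hat\Gamma^{-1}B-\av u
=\av{v\,(g+\xi u)}-\av q^\top\hat\Gamma^{-1}\Delta\Gamma^{-1}B-\av u.
\]
Put $F_i=(v_i-1/e_i)g_i+v_iu_i\xi_i$. Together with \eqref{eq:product}, the last display gives
\begin{equation}\label{eq:stratum}
\big|\av{\hat\mu-\mu}-\av{g/e}-\av F\big|\le C\big(h^\gamma+\|\Delta\|\,\|B\|+\|\Delta\|^2\big).
\end{equation}
If instead the smallest eigenvalue is below $\eta/2$, then $\|\Delta\|>\eta/2$ and $\hat\mu=0$. The left side of \eqref{eq:stratum} is then bounded by a constant, so the inequality remains true.

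We now average \eqref{eq:stratum} over the strata with weights $|S|/n$. Each $F_i$ is a centered function of $O_i$ bounded by $Ch^{\min(\alpha,\beta)}$, so
\[
\E\Big|\frac1n\sum_{i=1}^nF_i\Big|\le Ch^{\min(\alpha,\beta)}\sqrt{d/n}.
\]
Expanding the squares of the entries of $\Delta$ and $B$ gives
\begin{align*}
\sum_S\frac{|S|}n\E\|\Delta\|^2&\le\frac Cn\sum_S\frac1{|S|}\sum_{i,j\in S}|\Cov(Z_i,Z_j)|\le C\,\frac{\min(d_Z,m)}m,\\
\sum_S\frac{|S|}n\E\|B\|^2&\le\frac Cn\sum_S\frac1{|S|}\sum_{i,j\in S}\chi(O_i,O_j)\le C\,\frac{\min(d,m)}m.
\end{align*}
By the Cauchy--Schwarz inequality and $d_Z\le d$, the last two terms of \eqref{eq:stratum} contribute at most $C\sqrt{d_Z\min(d,m)}/m$. Subtracting the expansion for the controls from that for the treated completes the proof.
\end{proof}

\section{Lower bounds}

Let $2\le d\le n$ and $1\le d_Z\le d$. Call a study \emph{admissible} if it belongs to $\mathcal M(d,d_Z)$, satisfies $\E[\davg]\le d$ and $\max_i|N_i|\le d+1$, and has independent treatments in case $d_Z=1$.

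Both lemmas use the following testing argument. Suppose that, for each sign $\omega\in\{-1,1\}$, a prior is supported on admissible studies with $\omega\tau\ge x>0$. Let $P_\omega$ be the resulting distribution of the data, and suppose that the total variation distance between $P_1$ and $P_{-1}$ is at most $1/5$. For any estimator, $P_1(\hat\tau\le0)+P_{-1}(\hat\tau\ge0)\ge4/5$. Some admissible study therefore has $\Pr(|\hat\tau-\tau|\ge x)\ge2/5$.

\begin{applemma}\label{lem:first}
For every estimator, some admissible study has $\Pr(|\hat\tau-\tau|\ge c\sqrt{d/n})\ge2/5$.
\end{applemma}

\begin{proof}
Let the treatments be independent fair coins. With $b=\lfloor d\rfloor$, divide the units into at most $2n/b$ groups of size at most $b$. For every group $g$ and every assignment $\z_g$ of its members, draw an independent sign $R_g(\z_g)$ with mean $\omega x$, where $x=0.1\sqrt{b/n}$. Set $y_i(\z)=z_iR_g(\z_g)$ for $i\in g$. Then $\mu_0=0$ and $\mu_1=\tau=\omega x$. Different groups are independent and do not interfere, so the study is admissible.

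The data are a function of $\Z$ and of the signs $R_g(\Z_g)$, which are independent of each other and of $\Z$. The Kullback--Leibler divergence between $P_1$ and $P_{-1}$ is at most
\[
\frac{2n}b\,x\log\frac{1+x}{1-x}\le\frac{6nx^2}b=0.06.
\]
By Pinsker's inequality, the total variation distance is below $1/5$.
\end{proof}

\begin{applemma}\label{lem:second}
For every estimator, some admissible study has $\Pr(|\hat\tau-\tau|\ge c\,r_n/\log n)\ge2/5$.
\end{applemma}

\begin{proof}
The construction has two constants. We first choose $A\ge256$ large, and then $c_0\le1/34$ small. We write $[t]$ for the number $t$ truncated to $[-1,1]$.

\medskip\noindent\emph{Step 1: Strata, groups and clusters.}
Take $K$, $h_*$ and $m_*$ as in Lemma~\ref{lem:balance}, and set
\[
b=\lfloor\min(d,m_*)\rfloor,\quad b_Z=\max(1,\lfloor d_Z/2\rfloor),\quad M=\lceil\Lambda m_*/b\rceil,\quad J=\lceil b/b_Z\rceil.
\]
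Then $b\ge\min(d,m_*)/2$ and $d_Z/4\le b_Z\le\min(b,d_Z,d/2)$. A stratum has at most $\Lambda m_*\le Mb$ units. Divide it into exactly $M$ \emph{groups} of size at most $b$, some of which may be empty. Divide each group into at most $J$ nonempty \emph{clusters} of size at most $b_Z$. Let
\[
\varepsilon=\frac{c_0}{\sqrt J\log n}\qquad\text{and}\qquad\lambda=\frac\varepsilon M.
\]
We have $m_*/b\le M\le2\Lambda m_*/b$ and $b/b_Z\le J\le2b/b_Z$, so Lemma~\ref{lem:balance} gives
\begin{equation}\label{eq:lambda}
\frac{c_0r_n}{8\Lambda\log n}\le\lambda\le\frac{c_0r_n}{\log n}.
\end{equation}

Fix an infinitely differentiable function with values in $[0,1]$ that is supported in the interior of the unit cube and equals one on $[1/4,3/4]^p$. Let $\phi$ consist of a rescaled copy of this function on each of the $K^p$ cubes, and write $\phi_i=\phi(X_i)$. By Assumption~\ref{as:cov}, at least $2^{-p}n/\Lambda$ units have $\phi_i=1$.

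We will use the following fact. Suppose that a function equals $x_Qf_Q(\phi)$ on each cube $Q$, where $|x_Q|\le xh^s$, and where the functions $f_Q$ vanish at zero and have uniformly bounded derivatives of each order on $[0,1]$. Its derivatives of order $j$ are then bounded by $Cxh^{s-j}$, so it is $s$-smooth with $Cx$ in place of $L$. To verify the H\"older condition, use the bound for $j=\lceil s\rceil$ at distances below $h$, and the bound for $j=\lceil s\rceil-1$ at larger distances.

\medskip\noindent\emph{Step 2: The prior.}
Let $a=Ah^{-2\alpha}\log n$. Independently for each stratum, draw independent \emph{parameters}
\[
\theta\sim\mathrm{Beta}(a,a),\qquad G_0,G_1\sim\mathrm{Gamma}(a,1),
\]
and put $T_0=(1-\theta)G_1-\theta G_0$. We suppress the index of the stratum. Let $\mathcal G$ be the event that every stratum satisfies
\begin{equation}\label{eq:good}
|\theta-1/2|\le4h^\alpha/\sqrt A\qquad\text{and}\qquad|T_0|\le12\sqrt A\,h^{-\alpha}\log n.
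\end{equation}
To bound its probability, represent $\theta$ as $G_1'/(G_0'+G_1')$ with two more $\mathrm{Gamma}(a,1)$ variables. By \eqref{eq:bernstein} with $t=2\log n$, each of the four gamma variables is within $4\sqrt{a\log n}$ of $a$, except with probability $2n^{-2}$. When all four are, $G_0'+G_1'\ge a$, so $|\theta-1/2|\le4\sqrt{(\log n)/a}$. In addition, $|T_0|\le a|1-2\theta|+4\sqrt{a\log n}\le12\sqrt{a\log n}$. These are the bounds in \eqref{eq:good}. There are at most $n$ strata, so $\Pr(\mathcal G)\ge1-8/n$.

The prior is the distribution of the parameters conditional on $\mathcal G$. Since $r_n\le2^\gamma h^\gamma$, \eqref{eq:lambda} and \eqref{eq:good} imply that, on $\mathcal G$,
\begin{equation}\label{eq:amplitude}
\lambda(|T_0|+1)\le13\cdot2^\gamma c_0\sqrt A\,h^\beta.
\end{equation}
We take $c_0$ so small that the right side is at most $1/2$.

\medskip\noindent\emph{Step 3: The studies.}
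Fix the parameters and a sign $\omega$. For each cluster $k$, draw an independent Bernoulli variable $Z_k^*$ with mean $\theta$. Independently for each $i\in k$, set $Z_i=Z_k^*$ with probability $\phi_i$, and let $Z_i$ be a fair coin otherwise. The propensity score is
\[
e(x)=1/2+\phi(x)(\theta-1/2).
\]
On $\mathcal G$, it satisfies Assumption~\ref{as:study}B if $A$ is large, by \eqref{eq:good} and Step~1. Treatments in different clusters are independent. Hence $D_Z\le b_Z\le d_Z$, and all treatments are independent when $d_Z=1$.

The potential outcomes are built from new random variables, independent of each other and of the treatments. Each cluster $k$ receives a uniform variable $U_k$ on $[0,1]$ and a standard exponential variable $W_k$. Each group $g$ receives a uniform variable $V_g$ on $[-1,1]$. With probability $\kappa=1/20$, the group is \emph{active} and selects a \emph{source} $\sigma(g)$ uniformly among the $M$ groups of its stratum. Otherwise it is inactive, and we set $\sigma(g)=\emptyset$.

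Let $\pi_k(\z_k)$ be the conditional probability that $Z_k^*=1$ given that the treatments in cluster $k$ equal $\z_k$, taken to be zero if this event is null. Define
\[
\tilde Z_k(\z)=\mathbf 1\{U_k\le\pi_k(\z_k)\}\qquad\text{and}\qquad T_g(\z)=\sum_{k\subseteq g}W_k\{\tilde Z_k(\z)-\theta\}.
\]
When the argument is omitted, it is $\Z$. By construction, $((\tilde Z_k)_k,\Z)$ has the same distribution as $((Z_k^*)_k,\Z)$. For a unit $i$ in an active group $g$, let
\[
t_g(\z)=\omega\big\{\varepsilon T_{\sigma(g)}(\z)+\lambda T_0\big\}\qquad\text{and}\qquad\tilde y_i(\z)=\phi_i\operatorname{sign}\{t_g(\z)-V_g\}.
\]
For a unit in an inactive group, let $\tilde y_i=0$. Averaged over $V_g$, the sign has mean $[t_g(\z)]$.

\medskip\noindent\emph{Step 4: The outcome regressions.}
Fix parameters in $\mathcal G$. Each $T_g$ is a sum of at most $J$ independent centered terms whose $j$th absolute moments are at most $j!$. Apply \eqref{eq:bernstein} with $v=2J$ and $t=10\log n$. Since $\sqrt{2vt}+t\le17\sqrt J\log n$ and $c_0\le1/34$,
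\begin{equation}\label{eq:tail}
\Pr(\varepsilon|T_g|>1/2)\le2n^{-10}.
\end{equation}
For an active group, \eqref{eq:amplitude} then gives $\Pr(|t_g|>1)\le2n^{-10}$. We also have $\E[t_g^2]\le4\varepsilon^2J+1/2\le1$. By the Cauchy--Schwarz inequality, $\E|t_g-[t_g]|\le\sqrt2\,n^{-5}$. Conditioning on $Z_i=z$ increases this by at most the factor $1/\eta$.

If $i\notin k$, the term $W_k(\tilde Z_k-\theta)$ is centered and independent of $Z_i$. If $i\in k$, then $\Cov(\tilde Z_k,Z_i)=\phi_i\theta(1-\theta)$. The conditional mean of the term is thus $\phi_i\theta(1-\theta)/e_i$ given $Z_i=1$, and $-\phi_i\theta(1-\theta)/(1-e_i)$ given $Z_i=0$. Averaging over the source shows that $\tilde\mu_{iz}=\E[\tilde y_i(\Z)\mid Z_i=z]$ is within $Cn^{-5}$ of $\mu_z(X_i)$, where
\[
\mu_1=\omega\kappa\lambda\phi\bigg\{T_0+\frac{\phi\,\theta(1-\theta)}{e}\bigg\}\qquad\text{and}\qquad
\mu_0=\omega\kappa\lambda\phi\bigg\{T_0-\frac{\phi\,\theta(1-\theta)}{1-e}\bigg\}.
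\]
We have $|\theta-1/2|\le1/4$, so \eqref{eq:amplitude} and Step~1 show that these functions are $\beta$-smooth if $c_0$ is small.

A small correction makes them the exact regressions. Let $\zeta_{iz}=\tilde\mu_{iz}+n^2\{\mu_z(X_i)-\tilde\mu_{iz}\}$, and note that $|\zeta_{iz}|\le\kappa+Cn^{-3}\le1$. Independently for each unit, set $y_i(\z)=\zeta_{iz_i}$ for all $\z$ with probability $n^{-2}$, and set $y_i=\tilde y_i$ otherwise. Then $\E[Y_i\mid Z_i=z]=\mu_z(X_i)$, and $y$ is independent of $\Z$. Assumption~\ref{as:study} thus holds. Moreover,
\begin{equation}\label{eq:gap}
\omega\tau=\frac{\kappa\lambda}n\sum_{i=1}^n\frac{\phi_i^2\,\theta(1-\theta)}{e_i(1-e_i)}\ge\frac{\kappa\lambda}{2^p\Lambda}\ge\frac{c\,r_n}{\log n},
\end{equation}
because the summands are nonnegative and equal one when $\phi_i=1$.

\medskip\noindent\emph{Step 5: The amount of interference.}
The parameters remain fixed. The correction in Step~4 can only shrink the sets $N_i$. It transforms each observation using independent randomness, so it cannot increase $\chi(O_i,O_j)$ either. We may therefore disregard it here.

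For $i\in g$, we have $N_i\subseteq\{i\}\cup\sigma(g)$, so $|N_i|\le d+1$. Units in different strata are independent and have $d_{ij}=0$. Consider two distinct units $i\in g$ and $j\in g'$ in the same stratum.

Suppose that $g\ne g'$. The event that $\sigma(g)=g'$, $\sigma(g')=g$, or both groups are active with the same source has probability at most $3\kappa/M$. Outside this event, $d_{ij}=0$, and $O_i$ and $O_j$ are independent given the sources. Given the sources, the distribution of $O_i$ depends only on $\sigma(g)$ and that of $O_j$ only on $\sigma(g')$, and the two sources are independent. The covariance decomposition in the proof of Lemma~\ref{lem:D} gives $\chi(O_i,O_j)\le3\kappa/M$. We also have $\E[d_{ij}]\le3\kappa/M$.

Suppose that $g=g'$. Then $\E[d_{ij}]\le\kappa$. If the units belong to different clusters, their observations equal the independent pairs $(Z_i,0)$ and $(Z_j,0)$ outside an event of probability $\kappa$. For functions bounded by one, this event changes the expected product by at most $2\kappa$ and the product of the expectations by at most $4\kappa$. Hence $\chi(O_i,O_j)\le6\kappa$. For units in the same cluster, we use $\chi\le1$.

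A stratum has at most $Mb$ units, so summing over $j$ gives
\[
\E[\davg]\le1+4\kappa b\le d\qquad\text{and}\qquad D\le b_Z+9\kappa b\le d.
\]
All studies in the support of the two priors are therefore admissible.

\medskip\noindent\emph{Step 6: The symmetry.}
In this step, the parameters are random and are not conditioned on $\mathcal G$. In each stratum, let
\[
T=T_0+\sum_gT_g=(1-\theta)H_1-\theta H_0,
\]
where
\[
H_1=G_1+\sum_kW_k\tilde Z_k\qquad\text{and}\qquad H_0=G_0+\sum_kW_k(1-\tilde Z_k).
\]
We claim that $T$ is symmetric about zero given $\Z$.

Let $n_z$ be the number of clusters in the stratum with $\tilde Z_k=z$. The triple $(\theta,(\tilde Z_k)_k,\Z)$ is distributed as $(\theta,(Z_k^*)_k,\Z)$, and $\Z$ is independent of $\theta$ given $(Z_k^*)_k$. Conditional on $((\tilde Z_k)_k,\Z)$, it follows that $\theta$ has the distribution $\mathrm{Beta}(a+n_1,a+n_0)$. The variables $G_0$, $G_1$ and $W_k$ are independent of the triple. Hence, conditionally, $H_1$ and $H_0$ are gamma variables with shapes $a+n_1$ and $a+n_0$, independent of each other and of $\theta$.

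The ratio $\theta^*=H_1/(H_0+H_1)$ then has the same beta distribution as $\theta$, and it is independent of $H_0+H_1$. Thus $\theta$, $\theta^*$ and $H_0+H_1$ are conditionally independent, and
\[
T=(H_0+H_1)(\theta^*-\theta).
\]
Exchanging $\theta$ and $\theta^*$ proves the claim.

Consider now an auxiliary distribution of the data. Generate $\Z$ and the statistics $T$ as above. Given these, draw independently for each group a response $R_g$ that equals $0$ with probability $1-\kappa$ and equals $\pm1$ with probabilities $\kappa(1\pm[\omega\lambda T])/2$. Set $Y_i=\phi_iR_g$ for $i\in g$. The strata are independent, and each $T$ is symmetric given $\Z$. The resulting distribution $P^\circ$ of the data therefore does not depend on $\omega$.

\medskip\noindent\emph{Step 7: Comparison with the actual data.}
Starting from $P_\omega$, omit the correction in Step~4 and then remove the conditioning on $\mathcal G$. This changes the distribution by at most $1/n+8/n$ in total variation. Next, condition on the parameters, $\Z$, and all $U_k$ and $W_k$. The outcomes have the form $Y_i=\phi_iR_g$ with independent responses $R_g$. A response is zero with probability $1-\kappa$, and it is otherwise a sign with mean
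\[
\frac1M\sum_{g'}\big[\omega(\varepsilon T_{g'}+\lambda T_0)\big].
\]
If $\mathcal G$ occurs and $\varepsilon|T_{g'}|\le1/2$ for all groups, no term is truncated, and the mean equals $\omega\lambda T=[\omega\lambda T]$. There are at most $n$ nonempty groups. By \eqref{eq:tail}, this event fails with probability at most $8/n+2n^{-9}$.

It follows that $P_\omega$ is within $19/n$ of $P^\circ$ for both signs. The distance between $P_1$ and $P_{-1}$ is thus at most $38/n$, which is below $1/5$ for large $n$. The testing argument and \eqref{eq:gap} complete the proof.
\end{proof}

\section{Proofs of Propositions~\ref{prop:indep} and~\ref{prop:dep} and the corollaries}

\begin{proof}[Proof of Propositions~\ref{prop:indep} and~\ref{prop:dep}]
By Lemma~\ref{lem:balance}, the stated $K$ gives $m\ge C_0\log n$ for large $n$, as well as $h^\gamma\le r_n$ and $\sqrt{d_Z\min(d,m)}/m\le2^pr_n$. The upper bound follows from Lemma~\ref{lem:expansion}, and it covers $\mathcal M(d)\subseteq\mathcal M(d,1)$. For the lower bound, apply Lemma~\ref{lem:first} if $\sqrt{d/n}\ge r_n/\log n$, and Lemma~\ref{lem:second} otherwise. When $d_Z=1$, admissible studies belong to $\mathcal M(d)$.
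\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:thresholds}]
In Proposition~\ref{prop:indep}, $r_n$ tends to zero for every sequence $d$. The error can therefore be made to vanish exactly when $d/n$ does. For fixed $d$, $r_n$ is of order $n^{-\gamma/(\gamma+p)}$. This is $O(n^{-1/2})$ if $\gamma\ge p$, while $\sqrt n\,r_n/\log n\to\infty$ if $\gamma<p$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:sqrt}]
After enlarging $L$, we may replace $\alpha$ and $\beta$ with $\min(\alpha,p)$ and $\min(\beta,p)$. These exponents are at most $\ell+1$, and their sum is at least $\min(\gamma,p)$. Apply Lemma~\ref{lem:expansion} with $d_Z=1$, $h\le n^{-1/(2p)}$ and $m\ge2^{-p}\sqrt n$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:ci}]
Intersect the interval with $[-2,2]$, which contains $\tau$, and apply the lower bound to its midpoint, using zero if the intersection is empty. In the resulting study, with probability at least $0.4-0.1$, the interval covers $\tau$ while its midpoint is at least $c(\sqrt{d/n}+r_n/\log n)$ away from $\tau$.
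\end{proof}

\section{Proof of Proposition~\ref{prop:known}}

Constants may depend on $d$ in this proof. Choose $K$ so that $m$ is of order $\log n$ and every stratum has at least $d+1+\eta^{-1}\log n$ units. Let $S(i)$ be the stratum of unit $i$, and define
\[
A_i=S(i)\setminus N_i\qquad\text{and}\qquad w_i=\frac{|A_i|+1}{1+\sum_{j\in A_i}Z_j}.
\]
We estimate $n^{-1}\sum_i\mu_1(X_i)$ by $\hat\nu=n^{-1}\sum_iw_iZ_iY_i$, and we treat the controls symmetrically. Let $\nu=n^{-1}\sum_iZ_iY_i/e_i$.

If all treatments in $A_i$ had the same probability $x$, the mean of $w_i$ would be $\{1-(1-x)^{|A_i|+1}\}/x$. The weight decreases in each treatment, so its actual mean given $y$ lies between the values of this expression at the largest and smallest propensity scores in the stratum. Since $\alpha\le1$ and $(1-\eta)^{|A_i|}\le1/n$,
\[
\big|\E[w_i\mid y]-1/e_i\big|\le C(h^\alpha+1/n).
\]
Given $y$, the weight $w_i$ is independent of $Z_iY_i$. Hence $|\E[\hat\nu-\nu\mid y]|\le C(h^\alpha+1/n)$.

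Given $y$, the $i$th term of $\hat\nu$ is bounded by $Cm$ and depends only on the treatments in $N_i\cup S(i)$. At most $n\davg+Cnm$ pairs of these sets intersect, because each $N_i$ meets at most $d+1$ strata. The expected conditional variance of $\hat\nu$ is therefore at most $Cm^3/n$.

Finally, $\nu$ has mean $n^{-1}\sum_i\mu_1(X_i)$ and variance at most $D/(\eta^2n)$, and the variance of $\E[\nu\mid y]$ is no larger. Adding the three bounds proves the proposition, since $h^\alpha\le C(n^{-1}\log n)^{\alpha/p}$. \qed

\section{Proof of Proposition~\ref{prop:oracle}}

With the stated $K$, both $h^\gamma$ and $1/m$ are of order $n^{-\gamma/(\gamma+p)}=o(n^{-1/2})$, and $h^{\min(\alpha,\beta)}\to0$. All three terms in Lemma~\ref{lem:expansion} are thus $o(\sqrt{d/n})$. For any $x\in(0,1)$, Chebyshev's inequality and the bound on $\E[\bar\psi^2]$ give
\[
\Pr\Big(|\bar\psi|>x\,(2/\eta)\sqrt{d/(n\delta)}\Big)\le\delta/x^2.
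\]
By Markov's inequality, the remainder exceeds the fraction $1-x$ of the half-width with vanishing probability. Letting $x$ tend to one gives the stated coverage. \qed

\end{document}
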